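\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\sH}{\mathsf H}
\newcommand{\sS}{\mathsf S}
\newcommand{\sD}{\mathsf D}
\newcommand{\sI}{\mathsf I}
\newcommand{\les}{\lesssim}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\side}{\operatorname{side}}

\begin{document}
\title{Endpoint estimates of Stein--Wainger type operators near $L^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study maximal Stein--Wainger type operators near $L^1(\R^n)$. For general radial phases we prove that the exact weak type endpoint of the class is $L\log L$; on the line it is the exact endpoint for every odd power $|t|^m$, $m\ge3$. Polynomial phases behave differently. In every dimension and degree, the Stein--Wainger operator satisfies an estimate strictly stronger than $L\log L$, and no estimate stronger than $L\sqrt{\log L}$. In particular $L\log\log L$ is not the endpoint for the purely quadratic Carleson operator, which answers a question of Fragkos, Krause and Lacey. On the line we show that the restricted weak type constants are those of Carleson's operator with finitely many frequencies.
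\end{abstract}
\maketitle

\section{Introduction}
\subsection{Motivation and main results}
Let $n\ge1$, $e(s)=e^{2\pi is}$ and $K(t)=\Omega(t)|t|^{-n}$, where $\Omega\not\equiv0$ is smooth off the origin, homogeneous of degree zero, and has integral zero over the sphere. If $n=1$ we take $K(t)=1/t$. For a real phase $\phi$ and a bounded, compactly supported $f$, put
\[
T^\phi f(x)={\rm p.v.}\int_{\R^n}f(x-t)e(\phi(t))K(t)\,dt .
\]
We consider the maximal operators
\[
\mathcal S_df=\sup_P|T^Pf|,\qquad
\mathcal H_\Gamma f=\sup_{u\in\R}|T^{u\Gamma(|t|)}f|,\qquad
\mathcal C_mf=\sup_{u\in\R}|T^{ut^m}f|\quad(n=1).
\]
Here $P$ runs over the real polynomials $\sum_{2\le|\alpha|\le d}c_\alpha t^\alpha$, and $\Gamma$ lies in the class $\mathcal U$ of Wan \cite{Wan}. That is, $\Gamma\in C([0,\infty))$, $\Gamma(0)=0$, $\Gamma'>0$, and $|s^j\Gamma^{(j)}(s)|\les\Gamma(s)$ on $(0,\infty)$ for $j$ up to a sufficiently high order, with the reverse inequality for $j=1,2$.

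Stein and Wainger \cite{SW} proved that $\mathcal S_d$ is bounded on $L^p$ for $1<p<\infty$. Lie \cite{Lie} and Zorin-Kranich \cite{ZK} later allowed linear terms. Guo, Roos and Yung \cite{GRY}, for powers, and Wan \cite{Wan}, for $\Gamma\in\mathcal U$ and $n\ge2$, strengthened the supremum in $u$ to an $r$-variation for $r>\max(2,p'/n)$. For homogeneous phases, Wan also obtained restricted weak type bounds on the open critical segment $r=p'/n$. That segment ends at $p=1$, $r=\infty$, which is the maximal operator on $L^1$.

To describe the behaviour there, let $\Phi\ge0$ with $\Phi(t)/t$ nondecreasing. We say that $\mathcal T$ is of \emph{weak type $\Phi$} if
\[
|\{\mathcal Tf>\alpha\}|\les\int\Phi(|f|/\alpha)\qquad\text{for all $f$ and all }\alpha>0 .
\]
Fragkos, Krause and Lacey \cite{FKL} recently showed that $\mathcal C_2$ is of weak type $t\log(e+t)$, and is not of weak type $\Phi$ if $\Phi(t)=o(t\log\log t)$. They asked for the precise endpoint, and in particular whether it is $L\log\log L$. We address two questions.
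\begin{itemize}
\item {\bf Question} 1: For polynomial phases, is either of these two bounds the true one?
\item {\bf Question} 2: What is the endpoint for general phases?
\end{itemize}

The answer to the first is no, in all dimensions and degrees.

\begin{thm}\label{t1}
Let $n\ge1$ and $d\ge2$. There is $c=c(n)>0$ such that
\begin{equation}\label{main}
|\{\mathcal S_df>\alpha\}|\les\int_{\R^n}\frac{|f|}\alpha\,
\frac{\log(e+|f|/\alpha)}{\big(\log\log(e^e+|f|/\alpha)\big)^{c}}\,dx,\qquad\alpha>0.
\end{equation}
Conversely, if $\mathcal S_d$, or $\mathcal H_\Gamma$ with $\Gamma(s)=s^m$ for some even $m\ge2$, is of weak type $\Phi$, then $\Phi(t)\gtrsim t\sqrt{\log t}$ for large $t$.
\end{thm}

On the line we can identify the endpoint. Let $A_{\mathcal T}(R)$ be the least constant such that
\[
|\{\mathcal Tf>1\}|\le A_{\mathcal T}(R)\|f\|_1\qquad\text{whenever }\|f\|_\infty\le R.
\]
Weak type $\Phi$ implies $A_{\mathcal T}(R)\les\Phi(R)/R$. Write $T=T^0$ and $e_\xi(y)=e(\xi\cdot y)$. For $n=1$, let $h(N)$ be the $L^1([0,1])\to L^{1,\infty}(\R)$ norm of Carleson's operator with finitely many frequencies,
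\[
\mathcal C^Nf=\max_{k\in\Z,\ |k|\le N}|T(e_kf)| .
\]

\begin{thm}\label{t2}
Let $n=1$ and $m\ge2$. There are $c,C>0$ such that, for all large $R$,
\[
c\,h(R^c)\le A_{\mathcal C_m}(R)\le A_{\mathcal S_m}(R)\le C\,h(R^C).
\]
\end{thm}

The next theorem answers the second question.

\begin{thm}\label{t3}
Let $n\ge2$ and $\Gamma\in\mathcal U$, or let $n=1$ and $\Gamma(s)=s^m$ with an integer $m\ge2$. Then $\mathcal H_\Gamma$ is of weak type $t\log(e+t)$. Conversely, weak type $\Phi$ forces $\Phi(t)\gtrsim t\log t$ for large $t$ in each of the following cases:
\begin{itemize}
\item[(a)] $n=1$ and $m$ is odd;
\item[(b)] $n\ge2$, the kernel $K$ is arbitrary, and $\Gamma\in\mathcal U$ is a suitable small smooth perturbation of $s^2$.
\end{itemize}
\end{thm}

Several remarks are in order.
\begin{itemize}
\item On $L^p$, $p>1$, the absence of linear terms makes $\mathcal S_d$ far simpler than Carleson's operator. Theorem \ref{t2} shows that linear modulations come back near $L^1$. The quantity $h(N)$ is the one behind Hardy's problem \cite{Ha} on the growth of Fourier sums of integrable functions. For divergence in that setting see \cite{Ko,Bo,Ga}; for convergence see \cite{An} and the recent preprint \cite{OA}. None of these results is used below.
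\item By Theorem \ref{t3}(b), the gain in \eqref{main} is destroyed by a small perturbation of the phase. So it cannot follow from curvature and smoothness, which suffice for the results of \cite{Wan}.
\item We do not find the optimal $\Phi$ for polynomial phases: a gap remains in Theorem \ref{t1}. By Theorem \ref{t2}, closing it on the line requires finding the order of $h$. We also leave open the endpoint for an individual non-integer power, and for the lacunary operator of \cite{FKL}.
\end{itemize}

\subsection{Strategies and novelties}
\begin{itemize}
\item \emph{The upper bounds.} If $|f|\le R$, the $L^2$ decay of \cite{SW} leaves only $O(\log R)$ scales, as in \cite{FKL}. On these scales the polynomial modulations are, up to small errors, characters of a finite abelian group of order $R^{O(1)}$. We prove that along a typical chain of cubes no character produces oscillation at more than a small fraction of the scales (Proposition \ref{mart}).

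For this we convolve with a measure $\rho$ on the group and compare two entropies. The Shannon entropy of $\rho$ has little room to grow. The von Neumann entropy of the character matrix grows slowly, by a pigeonhole argument on its spectrum. Oscillation needs one of the two to be large. Lemma \ref{l1} uses the optimality condition for log-optimal portfolios \cite[Chapter 16]{CT}. Lemma \ref{l2} is a spectral relative of approximate duality \cite{BLZ}, and Lemma \ref{l3} is modelled on the local transition arguments of quantum communication complexity \cite{KNTZ}.

\item \emph{The lower bounds.} For most $x$, the single family $y\mapsto uP(x-y)$ imitates every affine phase on a lattice, with $u$ only polynomially large (Lemma \ref{lat}). This transfers examples for linear phases. Our linear example is of the kind introduced by Konyagin \cite{Ko} and Bochkarev \cite{Bo}. We build it by hashing, as in the probabilistic rank bound for comparison of integers \cite{AW}.
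\end{itemize}

\subsection{Organization of the paper}
Section \ref{s2} contains preliminaries. In Section \ref{s3} the upper bounds in Theorems \ref{t1} and \ref{t2} are reduced to finitely many scales, and in Section \ref{s4} to a martingale estimate. Section \ref{s5} derives that estimate from three lemmas, proved in Section \ref{s6}. Section \ref{s7} contains the lower bounds in Theorems \ref{t1} and \ref{t2}, and Section \ref{s8} the proof of Theorem \ref{t3}.

\subsection{Notation}
The constants $c,C$ and those implied by $\les$ may depend on $n$, $K$ and the family of phases. We write $M$ for the Hardy--Littlewood maximal operator, $T_*$ for the maximal truncation of $T$, $\langle f\rangle_Q$ for the average over $Q$, and $\|s\|$ for the distance from $s\in\R$ to $\Z$. Fix a smooth $\psi$ supported in $[1/2,2]$ with $\sum_j\psi(2^{-j}s)=1$ for $s>0$, and set $K_j(t)=\psi(2^{-j}|t|)K(t)$, so that $\int K_j=0$. On a finite abelian group $G$ we identify measures with functions and put $\hat\nu(\chi)=\sum_z\nu(z)\chi(z)$ for $\chi\in\hat G$.

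\section{Preliminaries}\label{s2}
\subsection{An elementary decomposition of $T^\phi$}
For $P\ne0$ put $\|P\|_j=\sum|c_\alpha|2^{j|\alpha|}$, and let $j(P)$ be the largest $j$ with $\|P\|_j\le1$. For $\phi=u\Gamma(|t|)$ with $2^i\le2\pi|u|<2^{i+1}$, let $j(\phi)$ be the largest $j$ with $2^i\Gamma(2^j)\le1$. Set $k^\phi_l=e(\phi)K_{j(\phi)+l}$.

For each family of phases in Theorems \ref{t1}--\ref{t3} there are $\delta>0$ and an integer $d$ (the degree, for polynomials) with the following properties. If $l\le0$, then $|\phi|\les2^{\delta l}$ on the support of $k_l^\phi$. If $l\ge1$, then
\begin{gather}
|\nabla k^\phi_l|\les2^{dl}\,2^{-(j(\phi)+l)(n+1)},\label{grad}\\
\big\|\sup_\phi|f*k^\phi_l|\big\|_2\les2^{-\delta l}\|f\|_2.\label{decay}
\end{gather}
Only \eqref{decay} is not elementary. For polynomials it is \cite[Theorem 1]{SW}, since $\|P\|_{j(P)+l}\ge4^{l-1}$. For $|t|^m$ on the line, apply that theorem to the parts of the kernel on the two half-lines. For $n\ge2$ and $\Gamma\in\mathcal U$ it follows from \cite[Lemma 5.2]{Wan} with $p=2$. Thus
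\begin{equation}\label{split}
\sup_\phi|T^\phi f|\les Mf+T_*f+\mathcal Of,\qquad
\mathcal Of=\sup_\phi\Big|\sum_{l\ge1}f*k^\phi_l\Big|,
\end{equation}
and $\mathcal O$ is bounded on $L^2$.

Given $f$, take its Calder\'on--Zygmund cubes $Q$ at height $1$, let $Q^*=10\sqrt n\,Q$, and write $F^\circ=\sum_Q\one_Q(F-\langle F\rangle_Q)$ for any $F$. Then $\|F^\circ\|_2\le\|F\|_2$ and $\|f-f^\circ\|_2^2\les\|f\|_1$. By \eqref{split} and the weak type $(1,1)$ of $M$ and $T_*$,
\begin{equation}\label{cz}
\big|\big\{\sup_\phi|T^\phi f|>1\big\}\big|\les\|f\|_1+\big|\big\{x\notin\textstyle\bigcup Q^*:\mathcal Of^\circ(x)>c\big\}\big| .
\end{equation}

\subsection{Entropy}
We use Shannon entropy $\sH$, mutual information $\sI$, relative entropy $\sD$, their chain rules, and Pinsker's inequality \cite{CT}. For probability measures on a finite abelian group $G$ we have the inequality of Kaimanovich and Vershik \cite{KV},
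\begin{equation}\label{kv}
0\le\sH(\rho*\rho'*\nu)-\sH(\rho*\rho')\le\sH(\rho*\nu)-\sH(\rho).
\end{equation}
For density matrices let $\sS(\sigma)=-\tr\sigma\log\sigma$ and $\sD(\sigma\|\tau)=\tr\sigma(\log\sigma-\log\tau)$. We need the following standard facts \cite{OP}: $\sS$ is subadditive, $\sD$ decreases under channels, and, for a convex combination $\sigma=\sum c_u\sigma_u$,
\begin{gather}
0\le\sS(\sigma)-\sum c_u\sS(\sigma_u)=\sum c_u\sD(\sigma_u\|\sigma)\le\sH(c),\label{mix}\\
\|\sigma^{1/2}-\tau^{1/2}\|_{HS}^2\le\sD(\sigma\|\tau).\label{hel}
\end{gather}
For $\theta>0$ put $\sS_\theta(\sigma)=-\tr\sigma^{1+\theta}\log\sigma\ge0$. Integrating for each eigenvalue gives
\begin{equation}\label{int}
\int_0^\infty\sS_\theta(\sigma)\,d\theta\le1 .
\end{equation}
If $\theta\le1$, both functions $3x\log x\pm x^{1+\theta}\log x$ are convex on $[0,1]$. The trace of a convex function is convex, so
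\begin{equation}\label{lin}
\Big|\sS_\theta(\sigma)-\sum c_u\sS_\theta(\sigma_u)\Big|\le3\sum c_u\sD(\sigma_u\|\sigma).
\end{equation}

For probability measures $\mu$ on $\hat G$ and $\rho$ on $G$, define
\[
A(\mu,\rho)=\big(\sqrt{\mu(\chi)\rho(z)}\,\chi(z)\big)_{\chi,z},\qquad\sigma(\mu,\rho)=A(\mu,\rho)^*A(\mu,\rho),
\]
and write $\sS(\mu,\rho)$, $\sS_\theta(\mu,\rho)$ for the entropies of $\sigma(\mu,\rho)$. The matrix $A^*A$ is linear in $\mu$. The matrix $AA^*$ has the same nonzero eigenvalues and is linear in $\rho$. Hence \eqref{mix} and \eqref{lin} apply in either variable.

Also $\sigma(\mu,\rho)$ is the $\mu$-average of the projections onto the unit vectors $v_\rho(\chi)=\sqrt\rho\,\bar\chi$. The families $v_{\rho*\rho'}$ and $v_\rho\otimes v_{\rho'}$ have the same Gram matrix. Therefore
\begin{equation}\label{sub}
\sD\big(\sigma(\mu',\rho)\|\sigma(\mu,\rho)\big)\le\sD(\mu'\|\mu),\qquad
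\sS(\mu,\rho*\rho')\le\sS(\mu,\rho)+\sS(\mu,\rho').
\end{equation}

\section{Reduction of the upper bounds}\label{s3}
For an integer $L\ge2$, let $G_L$ be the product of copies of $\Z/2^{3L}\Z$ indexed by $1\le|\alpha|\le d$. Define $b:[0,1)^n\to G_L$ by $b(y)=(\lfloor2^{2L}y^\alpha\rfloor)_\alpha$, and put
\[
W_Lf=\max_{\chi\in\hat G_L}\ \max_{I}\Big|\sum_{k\in I}K_{-k}*(f\cdot\chi\circ b)\Big|,
\]
where $I$ runs over the intervals of integers in $[0,L)$. Let $w(L)$ be the norm of $W_L$ from $L^1([0,1)^n)$ to $L^{1,\infty}(\R^n)$.

\begin{prop}\label{p1}
For $R\ge2$ there is $L\sim\log R$ with $A_{\mathcal S_d}(R)\les1+w(L)$.
\end{prop}

\begin{prop}\label{p2}
There is $c=c(n)>0$ such that $w(L)\les L(\log L)^{-c}$. If $n=1$, then also $w(L)\les h(2^{CL})$.
\end{prop}

The upper bound in Theorem \ref{t2} follows at once. We deduce \eqref{main} and then prove Proposition \ref{p1}.

\begin{proof}[Proof of \eqref{main}]
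By homogeneity take $\alpha=4$. Let $f_0=f\one_{|f|\le4}$, and for $i\ge1$ let $f_i$ be the part of $f$ where $2^{2^i}<|f|\le2^{2^{i+1}}$. The $L^2$ bound gives $|\{\mathcal S_df_0>1\}|\les\|f_0\|_1$. By the two propositions, $g_i=\mathcal S_df_i$ satisfies
\[
|\{g_i>s\}|\les s^{-1}2^ii^{-c}\|f_i\|_1,\qquad i^{-2}\le s\le1 .
\]
Discard the sets $\{g_i>1\}$. The part of $g_i$ with values in $(i^{-2},1]$ has integral $O((1+\log i)2^ii^{-c}\|f_i\|_1)$, and $\sum i^{-2}<2$. Hence
\[
|\{\mathcal S_df>4\}|\les\|f_0\|_1+\sum_{i\ge1}2^ii^{-c/2}\|f_i\|_1 ,
\]
which is \eqref{main} with $c/2$ in place of $c$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p1}]
Let $\|f\|_\infty\le R$, $L_0=\lceil\delta^{-1}\log_2R\rceil$ and $L_1=dL_0$. We use \eqref{cz}. Since $\|f^\circ\|_2^2\le R\|f\|_1$, the terms $l>L_0$ are handled by \eqref{decay} and Chebyshev's inequality.

Let $1\le l\le L_0$ and $j=j(P)+l$, and let $\beta_i$ be the part of $f^\circ$ on the cubes of side $2^i$. If $i>j$, then $\beta_i*k_l^P=0$ off $\bigcup Q^*$. If $i<j-L_1$, cancellation and \eqref{grad} give
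\[
|\beta_i*k_l^P|\les2^{L_1+i-j}\,2^{-jn}\one_{|t|\le C2^j}*|\beta_i| .
\]
The sum of the right sides over all such $(i,j)$ does not depend on $P$ and has $L^1$ norm $O(\|f\|_1)$.

So when $sL_1\le j(P)<(s+1)L_1$, $s\in\Z$, we may replace $f^\circ$ by the sum $B_s$ of the $\beta_i$ with $(s-1)L_1\le i<(s+2)L_1$. As $\sum_s\|B_s\|_1\les\|f\|_1$, it suffices to bound, for each $s$, the weak $(1,1)$ norm of
\[
g\mapsto\sup_{sL_1\le j(P)<(s+1)L_1}\Big|\sum_{l=1}^{L_0}g*k_l^P\Big| .
\]
By dilation take $s=-2$. Then the kernels are supported in $|t|\le1$ and $\|P\|_0\le2^{2dL_1}$. By bounded overlap and translation we may assume that $g$ is supported in $[0,1)^n$ and $|x|\les1$. The coefficients $c'_\alpha$ of $y\mapsto P(x-y)$ are then at most $2^L$, where $L=CL_1$. With $a_\alpha=\lfloor2^Lc'_\alpha\rfloor$,
\[
P(x-y)=P(x)+2^{-3L}\sum_\alpha a_\alpha b_\alpha(y)+O(2^{-L}).
\]
Thus the operator is at most $W_Lg+C2^{-L}\sum_{0\le k<L}|K_{-k}|*|g|$, and the claim follows.
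\end{proof}

\section{Finitely many scales: proof of Proposition \ref{p2}}\label{s4}
\subsection{Reduction to martingales}
Let $\omega_1,\omega_2,\dots$ be independent digits, uniform in $\{1,\dots,D\}$, and let $\F_k$ be generated by the first $k$ of them. For a martingale $(\nu_k)$ of measures on a finite abelian group $G$, and for $E\subset G$, define
\[
o^E_k(\chi)=\E\Big(\Big|\sum_{z\in E}(\nu_{k+1}-\nu_k)(z)\chi(z)\Big|\ \Big|\ \F_k\Big),\qquad o_k=o_k^G .
\]

\begin{prop}\label{mart}
Let $2\le D\le\log N$ and $\log(2|G|)\le N$. If the $\nu_k$ are nonnegative with mass at most $1$, then, with an absolute constant,
\[
\E\max_{\chi\in\hat G}\sum_{0\le k<N}o_k(\chi)\les N(\log N)^{-1/18}.
\]
\end{prop}

Accepting this, we prove the first assertion of Proposition \ref{p2}. We may assume that $L$ is large and $f\ge0$. Choose $N\sim L$ with $N\ge\max(L,\log(2|G_L|))$. Put $\e_0=(\log N)^{-1/18}$, and choose an integer $\kappa\ge1$ with $D=2^{\kappa n}\sim\e_0^{-1/2}$. Call the $D$ congruent dyadic subcubes of a cube $Q$ its children, and let $\osc_QF$ be the mean of $|\langle F\rangle_{Q'}-\langle F\rangle_Q|$ over the children $Q'$.

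The ball $B(x,2^{1-k})$ lies in a cube $Q$ of side $2^{4-k}$ from one of the $3^n$ standard shifted dyadic grids. Since $K_{-k}$ is smooth with integral zero,
\[
|K_{-k}*F(x)|\les\osc_QF+2^{-\kappa}MF(x).
\]
Sort the cubes by grid and by $k$ modulo $\kappa$. Then $W_Lf$ is dominated by $2^{-\kappa}L\,Mf$ plus $3^n\kappa$ operators of the form
\[
Of(x)=\max_\chi\sum_{0\le k<N}\osc_{Q_k(x)}(f\cdot\chi\circ b),
\]
where the cubes $Q_0(x)\ni x$ tile $\R^n$ and $Q_{k+1}(x)$ is the child of $Q_k(x)$ containing $x$.

Fix $\la>0$ and put $\eta=(D\e_0)^{1/2}\le1$. Among these cubes, let $\mathcal B$ consist of the maximal ones with $\langle f\rangle_Q>\la$, and $\mathcal J$ of the maximal ones with $\langle f\rangle_Q>\eta\la$. Cubes contained in no member of $\mathcal J$ contribute at most $2\eta\la N$ to $Of$.

Let $J\in\mathcal J\setminus\mathcal B$. The images under $b$ of the measures $|Q|^{-1}\one_Qf\,dy$, $Q\subset J$, form a martingale. Stopped at $\mathcal B$, it has mass at most $D\la$. Off $\bigcup\mathcal B$, its quantities $o_k(\chi)$ are the oscillations in $Of$. By Proposition \ref{mart}, the contribution of the cubes $Q\subset J$ to $Of$ has integral $O(D\la\e_0N|J|)$ over $J\setminus\bigcup\mathcal B$. Since $\sum|J|\le\|f\|_1/(\eta\la)$,
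\[
|\{Of>3\eta\la N\}|\les\frac{\|f\|_1}\la+\frac{D\e_0}{\eta^2}\frac{\|f\|_1}\la=\frac{2\|f\|_1}\la .
\]
Therefore $w(L)\les(2^{-\kappa}+\kappa^2\eta)L\les L(\log L)^{-c}$.

\subsection{The case $n=1$}
Put $q=2^{3L}$ and $X=q^2$. Write $b(y)=(b_i(y))_{i=1}^d$ and $\chi(b)=e(\sum a_ib_i/q)$ with $0\le a_i,b_i<q$. Set
\[
y'=\frac{\lfloor Xy\rfloor}X+\sum_{i=1}^d\frac{b_i(y)}{qX^i}\in[0,1-X^{-2}],\qquad\xi=\sum_{i=1}^da_iX^i\le X^{d+1}.
\]
Then $|y'-y|\le1/X$, and expanding the product gives $e(\xi y')=\chi(b(y))+O(1/q)$. Push $f\,dy$ forward under $y\mapsto y'$ and spread each atom over the interval of length $X^{-d-2}$ to its right. The resulting function $f'$ on $[0,1]$ has $\|f'\|_1\le\|f\|_1$, and
\[
W_Lf\les\max_{\xi\in\Z,\ |\xi|\le X^{d+1}}T_*(e_\xi f')+Mf'+L2^{-L}Mf .
\]
Now use Cotlar's inequality $T_*g\les M(|Tg|^{1/2})^2+Mg$ and the boundedness of $g\mapsto M(|g|^{1/2})^2$ on $L^{1,\infty}$. They give $w(L)\les1+h(X^{d+1})\les h(2^{CL})$. \qed

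\section{The martingale estimate: proof of Proposition \ref{mart}}\label{s5}
We may assume that $N$ is large. We may also assume that the $\nu_k$ are probability measures and $\log|G|\le N$. Indeed, pass to $G\times\Z/2\Z$, put $\nu_k$ on $G\times\{0\}$, and spread the missing mass evenly over $\{0\}\times\Z/2\Z$. Characters that are nontrivial on the second factor do not see the added mass.

Throughout Sections \ref{s5} and \ref{s6},
\[
\ell=\log N,\quad\e=\ell^{-2},\quad N^{2/3}\le p\le N^{3/4},\quad r=p',\quad\theta=\big(6p\log(4/\e)\big)^{-1}.
\]
For $B\subset G$ we write $\nu^B=\one_B\nu+\nu(G\setminus B)\delta_0$.

\subsection{Three lemmas}
Call a probability measure $Q$ on $\hat G$ \emph{regular} if $Q=|\hat\varphi|^2\tilde\mu$, where $\|\varphi\|_{\ell^r(G)}=1$, $\tilde\mu\ge0$, and
\begin{equation}\label{reg}
\int|\hat g|^2\,d\tilde\mu\le\|g\|_{\ell^r(G)}^2\qquad\text{for all }g .
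\end{equation}
Thus $\varphi$ is an extremizer of the restriction inequality \eqref{reg}. Let $\mathcal W$ be the convex hull of $\{|\hat g|^2:\|g\|_r\le1\}$, and put
\[
\Psi(\mu)=\max_{w\in\mathcal W}\int\log w\,d\mu .
\]
This function is convex. On probability measures $0\le\Psi\le2N/p$, since $1\in\mathcal W$ and $|\hat g|\le|G|^{1/p}\|g\|_r$.

\begin{lemma}\label{l1}
Every probability measure $\mu$ on $\hat G$ is a finite convex combination $\sum c_uQ^u$ of regular measures such that
\[
\sum c_u\sD(Q^u\|\mu)\le\sum c_u\Psi(Q^u)-\Psi(\mu).
\]
\end{lemma}

\begin{lemma}\label{l2}
Let $Q$ be regular and let $\nu$ be a probability measure on $G$. There is $B\subset G$ such that
\begin{itemize}
\item[(i)] $\int|\widehat{\one_E\nu'}|^2dQ\le(1+D)\e$ whenever $E\cap B=\emptyset$ and $\nu'\le D\nu$ is a probability measure;
\item[(ii)] $\sS(Q,\nu^B)\les\sS_\theta(Q,\nu)+1$.
\end{itemize}
\end{lemma}

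\begin{lemma}\label{l3}
Let $\rho$ be a probability measure on $G$, let $E\subset B\subset G$, and let $s$ divide $\la$. For $0\le k<\la$ let $\mu_k$ be an $\F_k$-measurable probability measure on $\hat G$, and put $k'=s\lfloor k/s\rfloor$. There are $\F_k$-measurable $Y_k\in[0,2]$ such that
\begin{gather*}
\int o_k^E\,d\mu_k\le Y_k+2\big\|\sigma(\mu_k,\rho)^{1/2}-\sigma(\mu_{k'},\rho)^{1/2}\big\|_{HS},\\
\frac1\la\sum_{k<\la}\E Y_k\le s^{-1/2}+\Big(\frac2\la\big(\sH(\rho*\nu_0^B)-\sH(\rho)\big)\Big)^{1/2}.
\end{gather*}
\end{lemma}

We now prove Proposition \ref{mart} assuming these lemmas.

\subsection{The construction}
Let $a$ be an $\F_N$-measurable character attaining the maximum in the proposition. Put $\nu_k=\nu_N$ for $k>N$, and let $\mu_k$ be the law of $a$ given $\F_k$. For $k\ge N$ this is a point mass, so $\sS_\theta(\mu_k,\nu_k)=0$. As $p$ varies, $\log\theta$ covers an interval of length $\ell/12$. By \eqref{int} we can therefore fix $p$ so that
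\begin{equation}\label{pig}
\frac1N\sum_{k\ge0}\E\,\sS_\theta(\mu_k,\nu_k)\le\frac{12}{\theta\ell}\les\frac{p\log\ell}\ell .
\end{equation}
Set $m=\lfloor\ell^{1/18}\rfloor$ and $s=m^4$. Let $\la\sim pm^{-5}$ be a multiple of $s$, and let $J$ be the least multiple of $m$ with $J\la\ge N$. The \emph{blocks} are $I_j=[(j-1)\la,j\la)\cap\Z$, $1\le j\le J$. They are grouped into \emph{epochs} of $m$ consecutive blocks.

Fix times $k_j\in I_j$. A bar will denote the average over $j$ and over all choices of these times. Since $J\la\le2N$, it suffices to prove
\begin{equation}\label{goal}
\overline{\E\,o_{k_j}(a)}\les1/m .
\end{equation}

We enlarge the probability space by labels $u_1,\dots,u_J$. Suppose $u_1,\dots,u_{j-1}$ are defined, and let $\mu_k^j$ be the law of $a$ given $\F_k$ and these labels. Decompose $\mu^j_{k_j}=\sum c_uQ^u$ by Lemma \ref{l1}. Conditionally on all the digits and the earlier labels, let $u_j=u$ with probability $c_uQ^u(a)/\mu^j_{k_j}(a)$. By Bayes' rule,
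\[
Q_j:=\mu^{j+1}_{k_j}=Q^{u_j}
\]
is regular. Let $B_j$ be given by Lemma \ref{l2} for $(Q_j,\nu_{k_j})$, and put
\[
\rho_0=\delta_0,\qquad\rho_j=\rho_{j-1}*\big(\nu_{k_j}^{B_j}\big)^{*s},\qquad h_j=\sH(\rho_j)-\sH(\rho_{j-1}).
\]
All choices are made by fixed rules, so the objects of the first $j-1$ steps do not depend on $k_j,\dots,k_J$. By \eqref{kv} and $\sH(\rho_J)\le\log|G|$,
\begin{equation}\label{shannon}
\sH(\rho_j*\nu_{k_j}^{B_j})-\sH(\rho_j)\le h_j/s,\qquad h_j\ge0,\qquad\sum_jh_j\le N .
\end{equation}

\subsection{The information in the labels}
Let $\G_k$ be generated by $\F_k$ and the labels $u_j$ with $k_j\le k$. Put $\omega=(\omega_1,\dots,\omega_{J\la})$, and follow $\sI(\omega;\G_k\,|\,\F_k)$ as $k$ increases. Revealing the digit $\omega_{k+1}$ lowers this quantity by $\sI(\omega_{k+1};\G_k)$. Adding the label $u_j$ raises it by $\E\,\sD(Q_j\|\mu^j_{k_j})$, because given the past, $u_j$ depends on $\omega$ only through $a$.

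By convexity $\E\Psi(\mu^{j+1}_{k_{j+1}})\ge\E\Psi(Q_j)$. So Lemma \ref{l1} bounds the total increase by $2N/p$, and
\begin{equation}\label{info}
\sum_k\sI(\omega_{k+1};\G_k)\le2N/p,\qquad\E\,\sD(Q_j\|\mu_{k_j})\le2N/p .
\end{equation}

Let $\PP$ be the law of the digits and labels, listed in chronological order. For a given epoch, let $\tilde\PP$ have the same transition probabilities, except that the digits $\omega_{k+1}$ with $k$ in that epoch are drawn uniformly. (On histories of $\PP$-probability zero, declare $a$ to have a fixed point mass as its conditional law, draw digits uniformly, and apply the same rules.) Under $\tilde\PP$, the measures $\nu_k$ form a $\G_k$-martingale during the epoch. Moreover $\sD(\PP\|\tilde\PP)$ is the sum of $\sI(\omega_{k+1};\G_k)$ over the epoch.

Let $\tau_j=\|\PP-\tilde\PP\|_1$ for the epoch containing $I_j$. By \eqref{info} and Pinsker's inequality,
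\begin{equation}\label{tv}
\overline{\tau_j}\les\Big(\frac mJ\cdot\frac Np\Big)^{1/2}\le\Big(\frac{m\la}p\Big)^{1/2}\les m^{-2}.
\end{equation}

\subsection{The growth of von Neumann entropy}
Put
\[
\alpha_j=\E\,\sS(\mu^j_{(j-1)\la},\rho_{j-1})-\E\,\sS(\mu^j_{j\la},\rho_{j-1})\ge0 .
\]
By \eqref{sub} and concavity in the first variable,
\[
\E\,\sS(\mu^{j+1}_{j\la},\rho_j)\le\E\,\sS(\mu^j_{j\la},\rho_{j-1})+s\,\E\,\sS(Q_j,\nu^{B_j}_{k_j}).
\]
As $\sS(\cdot,\delta_0)=0$, telescoping gives $\sum\alpha_j\le s\sum\E\,\sS(Q_j,\nu^{B_j}_{k_j})$. Since $\E(Q_j\,|\,\F_{k_j})=\mu_{k_j}$, Lemma \ref{l2}(ii), \eqref{lin}, \eqref{sub} and \eqref{info} yield
\[
\E\,\sS(Q_j,\nu^{B_j}_{k_j})\les\E\,\sS_\theta(\mu_{k_j},\nu_{k_j})+N/p .
\]
Here $N/p\le N^{1/3}\le p/\ell$. So \eqref{pig} gives
\begin{equation}\label{vn}
\frac s\la\,\overline{\alpha_j}\les\frac{s^2p\log\ell}{\la\ell}\les\frac{m^{13}\log\ell}\ell\les m^{-4}.
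\end{equation}

\subsection{Proof of \eqref{goal}}
Let $E_j$ be $B_j$ minus the earlier sets $B_i$ of the same epoch. Let $F_j$ be the complement of the union of the $E_i$, $i\le j$, in that epoch. Then
\[
o_{k_j}\le o_{k_j}^{F_j}+o_{k_j}^{E_j}+\sum_{i<j}o_{k_j}^{E_i},
\]
where $i$ runs over the epoch. We treat the three terms in order.

First, $F_j\cap B_j=\emptyset$ and $\nu_{k+1}\le D\nu_k$. Hence Lemma \ref{l2}(i) gives
\[
\E\,o_{k_j}^{F_j}(a)=\E\int o_{k_j}^{F_j}\,dQ_j\le2\sqrt{(1+D)\e}\les\ell^{-1/2}.
\]

Second, $o_{k_j}^{E_j}\le2\nu_{k_j}(E_j)$. The sets $E_j$ of one epoch are disjoint. If that epoch ends at time $k^*$, the martingale property gives
\[
\sum_j\tilde\E\,\nu_{k_j}(E_j)=\tilde\E\sum_j\nu_{k^*}(E_j)\le1 .
\]
With \eqref{tv}, the second term contributes $O(1/m)$ to \eqref{goal}.

Third, fix $i<j$ in one epoch. The average of $\E\,o_{k_j}^{E_i}(a)$ over $k_j\in I_j$ equals
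\begin{equation}\label{third}
\frac1\la\sum_{k\in I_j}\E\int o_k^{E_i}\,d\mu_k^j .
\end{equation}
Condition on $\F_{(j-1)\la}$ and $u_1,\dots,u_{j-1}$. Apply Lemma \ref{l3} on the block $I_j$ to $\rho_{j-1}$, the sets $E_i\subset B_i$ and the measures $\mu_k^j$. Under $\PP$, the matrices $\sigma_k=\sigma(\mu^j_k,\rho_{j-1})$ form a martingale. By \eqref{hel} and \eqref{mix},
\[
\E\|\sigma_k^{1/2}-\sigma_{k'}^{1/2}\|_{HS}^2\le\E\,\sS(\sigma_{k'})-\E\,\sS(\sigma_{k'+s}),
\]
and the mean of the right side over $k\in I_j$ is $s\alpha_j/\la$.

The mean $Y\in[0,2]$ of the $Y_k$ over $I_j$ is estimated under $\tilde\PP$, for which the digits are uniform. By \eqref{kv}, concavity and \eqref{shannon},
\[
\tilde\E\Big(\sH\big(\rho_{j-1}*\nu^{B_i}_{(j-1)\la}\big)-\sH(\rho_{j-1})\ \Big|\ \G_{k_i}\Big)\le\sH\big(\rho_i*\nu^{B_i}_{k_i}\big)-\sH(\rho_i)\le\frac{h_i}s .
\]
Thus $\tilde\E Y\le s^{-1/2}+\tilde\E\min\{2,(2h_i/(s\la))^{1/2}\}$ by Jensen's inequality. Both random variables are bounded, so we may return to $\PP$ at the cost of $O(\tau_j)$. Altogether \eqref{third} is
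\[
\les s^{-1/2}+\tau_j+\E\big(h_i/(s\la)\big)^{1/2}+(s\alpha_j/\la)^{1/2}.
\]
Each of these terms has average $O(m^{-2})$, by \eqref{shannon}, \eqref{tv} and \eqref{vn}. Each index occurs in at most $m$ pairs $(i,j)$. This proves \eqref{goal}. \qed

\section{Proofs of Lemmas \ref{l1}--\ref{l3}}\label{s6}
\begin{proof}[Proof of Lemma \ref{l1}]
The set $\mathcal W$ is compact. Let $w=\sum c_u|\hat\varphi_u|^2$, with $c_u>0$, $\sum c_u=1$ and $\|\varphi_u\|_r\le1$, attain $\Psi(\mu)$. Then $w>0$ on the support of $\mu$, and we put $\tilde\mu=\mu/w$. Differentiating at $w$ in the direction of $w'\in\mathcal W$ gives $\int w'\,d\tilde\mu\le1$, which implies \eqref{reg}.

Since $\int w\,d\tilde\mu=1$, each $Q^u=|\hat\varphi_u|^2\tilde\mu$ has mass $1$, and $\|\varphi_u\|_r=1$. So $Q^u$ is regular and $\mu=\sum c_uQ^u$. Finally,
\[
\sD(Q^u\|\mu)=\int\log\frac{|\hat\varphi_u|^2}w\,dQ^u\le\Psi(Q^u)-\int\log w\,dQ^u .
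\]
Multiply by $c_u$ and sum.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l2}]
Put $\hat Q(b)=\int\chi(b)\,dQ$ and $\Sigma=\{b:|\hat Q(b)|\ge\e\}$. Starting from $B=\emptyset$, add to $B$ a translate of $\Sigma$ whenever this raises $\nu(B)$ by more than $\e$. We end with a union $B$ of at most $1/\e$ translates such that $\nu((b+\Sigma)\setminus B)\le\e$ for all $b$. Part (i) follows:
\[
\int|\widehat{\one_E\nu'}|^2dQ\le\sum_{b,b'\in E}|\hat Q(b'-b)|\,\nu'(b)\nu'(b')\le\e+D\e .
\]

For (ii), write $Q=|\hat\varphi|^2\tilde\mu$ as in \eqref{reg}. For a function $g$ on $\hat G$ put
\[
F_g(z)=\int g(\chi)\,\overline{\hat\varphi(\chi)}\,\chi(z)\,d\tilde\mu(\chi).
\]
By \eqref{reg} and duality, $\|F_g\|_p\le\|g\|_{L^2(Q)}$. For $F=F_1$ we have $\sum\varphi F=1$. Equality in H\"older's inequality then gives $|F|^p=|\varphi|^r$.

Let $b\in\Sigma$. Choose $|\zeta|=\e$ with $\zeta\hat Q(b)>0$, and take $g(\chi)=1-\zeta\chi(b)$. Then $\|g\|^2_{L^2(Q)}\le1-\e^2$, so
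\[
\sum_z|F(z)-\zeta F(z+b)|^p\le\exp(-\e^2p/2).
\]
On $Z_b=\{z:|F(z+b)|<\frac\e4|F(z)|\}$ the summand is at least $\exp(-\e^2p/3)|F(z)|^p$. Since $r\le2$, we obtain
\begin{equation}\label{absorb}
\|\varphi\one_{Z_b}\|_r\le\exp(-\e^2p/12),\qquad|\varphi(z)|\le(4/\e)^{p-1}|\varphi(z+b)|\quad(z\notin Z_b).
\end{equation}

We may assume $\nu(B)>0$. Let $\bar\nu=\one_B\nu/\nu(B)$. The matrix $A(Q,\bar\nu)$ has the same singular values $s_i$ as
\[
A=\big(\sqrt{\tilde\mu(\chi)\bar\nu(y)}\,\hat\varphi(\chi)\chi(y)\big)_{\chi\in\hat G,\,y\in B}.
\]
Assign each $y\in B$ to one of the chosen translates, say $y=y_0+b$ with $b\in\Sigma$. Then
\[
\hat\varphi(\chi)\chi(y)=\sum_{v\in G}\chi(y_0+v)\,(\varphi\one_{G\setminus Z_b})(v-b)+\chi(y)\,\widehat{\varphi\one_{Z_b}}(\chi).
\]
Write $A=A_1+A_2$ accordingly. By \eqref{reg} and \eqref{absorb}, $\|A_2\|_{HS}\le\exp(-\e^2p/12)$. Taking $g=\delta_0$ in \eqref{reg} shows that $\tilde\mu(\hat G)\le1$. So each pair $(y_0,v)$ contributes to $A_1$ a matrix of rank at most one and norm at most $(4/\e)^{p-1}|\varphi(v)|$. The trace norm of $A_1$ is therefore at most
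\[
\e^{-1}(4/\e)^{p-1}|G|^{1/p}\le(4/\e)^{2p}.
\]
Pair $A$ with the part of its singular value decomposition where $s_i\le(4/\e)^{-3p}$. This gives
\[
\kappa:=\sum_{s_i\le(4/\e)^{-3p}}s_i^2\le(4/\e)^{-p}+\exp(-\e^2p/12)\le N^{-2}.
\]
These eigenvalues $s_i^2$ contribute at most $\kappa\log(|G|/\kappa)\le1$ to the entropy. The others satisfy $s_i^{2\theta}\ge1/e$, by the definition of $\theta$. Hence $\sS(Q,\bar\nu)\le e\,\sS_\theta(Q,\bar\nu)+1$.

To finish, apply \eqref{mix} and \eqref{lin} in the second variable:
\[
\sS(Q,\nu^B)\le\nu(B)\sS(Q,\bar\nu)+\log2,\qquad\nu(B)\sS_\theta(Q,\bar\nu)\le\sS_\theta(Q,\nu)+3\log2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{l3}]
For $z$ in the support of $\rho$ put $\kappa^k_z=\rho(z)^{-1/2}\sigma(\mu_k,\rho)^{1/2}\delta_z$. These unit vectors have the same Gram matrix as the functions $\chi\mapsto\chi(z)$ in $L^2(\mu_k)$, and
\[
\sum_z\rho(z)\|\kappa^k_z-\kappa^{k'}_z\|^2=\big\|\sigma(\mu_k,\rho)^{1/2}-\sigma(\mu_{k'},\rho)^{1/2}\big\|_{HS}^2 .
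\]
The real measure $\beta=\one_E(\nu_{k+1}-\nu_k)$ has total variation at most $2$, and
\[
\hat\beta(\chi)=\sum_v\chi(v)\sum_z\beta(v-z)\rho(z)\overline{\chi(z)}.
\]
Hence $\|\hat\beta\|_{L^2(\mu_k)}\le\sum_v\|\sum_z\beta(v-z)\rho(z)\kappa_z^k\|$. Replacing $\kappa^k_z$ by $\kappa_z^{k'}$ gives the first inequality of the lemma, with
\[
Y_k=\E\Big(\sum_v\|V_{k+1}(v)-V_k(v)\|\ \Big|\ \F_k\Big),\qquad V_i(v)=\sum_z(\one_E\nu_i)(v-z)\rho(z)\kappa_z^{k'} .
\]

For $k'\le i\le k'+s$, the $V_i(v)$ form a martingale. It is dominated by the martingale of probability measures $\pi_i=\rho*\nu_i^B$, so $Y_k\le2$. Write $V_i=\pi_i\Theta_i$ with $\|\Theta_i\|\le1$. Then
\[
\|V_{k+1}-V_k\|\le\pi_{k+1}\|\Theta_{k+1}-\Theta_k\|+|\pi_{k+1}-\pi_k| .
\]
The martingale property of $V$ and $\pi$ gives
\[
\E\sum_v\pi_{k+1}\|\Theta_{k+1}-\Theta_k\|^2=\E\sum_v\pi_{k+1}\|\Theta_{k+1}\|^2-\E\sum_v\pi_k\|\Theta_k\|^2 ,
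\]
whose sum over $k'\le k<k'+s$ is at most $1$. By Pinsker's inequality and $\sH(\pi_\la)\ge\sH(\rho)$,
\[
\sum_{k<\la}\E\|\pi_{k+1}-\pi_k\|_1^2\le2\big(\sH(\pi_0)-\E\,\sH(\pi_\la)\big)\le2\big(\sH(\pi_0)-\sH(\rho)\big).
\]
The second inequality of the lemma now follows from the Cauchy--Schwarz inequality.
\end{proof}

\section{Lower bounds for polynomial phases}\label{s7}
\subsection{Imitating affine phases}
For an integer $q\ge2$ let $Y_q=\{0,1/q,\dots,1\}^n$.

\begin{lemma}\label{lat}
Let $P$ be a form of degree $m\ge2$ with integer coefficients and linearly independent first partial derivatives. There are $C_1=C_1(P)$ and, for each $q$, a set $E$ with $|E|\les1/q$ such that the following holds. For each $x\in[-1,2]^n\setminus E$ and each real affine function $\mathcal A$, there is $0<u\le q^{C_1}$ with
\[
\|uP(x-y)-\mathcal A(y)\|\les q^{-2}\qquad\text{for all }y\in Y_q .
\]
\end{lemma}

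\begin{proof}
Take $u=vq^m$ with $v$ a positive integer, and put $z=qx$, $i=qy$. Then
\[
uP(x-y)\equiv\sum_{1\le|\beta|\le m}vz^\beta p_\beta(i)\pmod1 ,
\]
where $p_\beta$ is an integer form of degree $m-|\beta|$. By hypothesis the $p_\beta$ with $|\beta|\ge m-1$ span the affine functions. So $\mathcal A(i/q)=\sum t_\beta p_\beta(i)$ for some real $t_\beta$. It suffices to find $v\le q^C$ with $\|vz^\beta-t_\beta\|\le q^{-m-1}$ for all $\beta$.

Let $\zeta(x)=(z^\beta)_\beta\in\R^{d_0}$ and $J=Cq^{(m+1)d_0}$. Let $E$ be the set of $x\in[-1,2]^n$ where $\|k\cdot\zeta(x)\|<\eta$ for some $k\in\Z^{d_0}$ with $0<|k|_\infty\le J$. Each $k\cdot\zeta$ is a nonconstant integer polynomial of size $O(Jq^m)$. The sublevel set estimate for polynomials \cite[Section 2]{SW} gives $|E|\les J^{d_0+1}q^m\eta^{1/m}$. This is $O(1/q)$ if $\eta$ is a suitable negative power of $q$.

For $x\notin E$, the Erd\H os--Tur\'an--Koksma inequality \cite{KN} bounds the discrepancy of $(v\zeta(x))_{1\le v\le V}$ modulo $1$ by $O(J^{-1}+J^{d_0}/(\eta V))$. This is less than $q^{-(m+1)d_0}$ when $C$ is large and $V$ is a large power of $q$. The sequence then meets every cube of side $q^{-m-1}$.
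\end{proof}

Enlarge $E$ to contain the $q^{-2}$-neighbourhood of $Y_q$. Given a measure $\gamma$ on $Y_q$ of total variation at most $1$, spread each atom over a concentric cube of side $q^{-C_1-4}$. For large $q$ this gives a function $f$ with
\begin{equation}\label{height}
\|f\|_1\le1,\qquad\|f\|_\infty\le q^C .
\end{equation}
Let $\mathcal E(x)=Cq^{-1}\int|x-y|^{-n}d|\gamma|(y)$. Its integral over $[-1,2]^n\setminus E$ is $O(1)$. For $x$ in that set, and any phase $\phi$ whose gradient is $O(q^{C_1+1})$ on $[-3,3]^n$,
\begin{equation}\label{atoms}
\Big|T^\phi f(x)-\int e(\phi(x-y))K(x-y)\,d\gamma(y)\Big|\le\mathcal E(x).
\end{equation}
A change of $O(1/q)$ in the values of the phase causes an error of the same size. So, after increasing $C$, Lemma \ref{lat} gives
\begin{equation}\label{transfer}
\sup_u|T^{uP}f|\ge\sup_{\xi\in\R^n}|T(e_\xi\gamma)|-\mathcal E\qquad\text{on }[-1,2]^n\setminus E .
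\end{equation}
Below we use that $T$ and $T_*$ map finite measures to $L^{1,\infty}$.

\subsection{The lower bound in Theorem \ref{t2}}
We show that $A_{\mathcal C_m}(N^C)\gtrsim h(N)$ for large integers $N$. Since $\mathcal C_mf\ge|Tf|$, we may assume that $h=h(N)$ is large. Choose $g$ on $[0,1]$ with $\|g\|_1=1$, and $s>0$, such that $|\{\mathcal C^Ng>s\}|\ge h/(2s)$.

Outside $[-1,2]$ we have $\mathcal C^Ng(x)\le2/|x|$. So the part of the level set in $[-1,2]$ has measure at least $h/(4s)$, and in particular $s\ge h/12$. Also $\mathcal C^Ng\le|Tg|+2\pi N$, which forces $s\le4\pi N$.

Let $q=N^2$. Form $\gamma$ by moving the integral of $g$ over each interval $[i/q,(i+1)/q)$ to the point $i/q$. For $|k|\le N$, the function $(e(-kt)-1)/t$ has Lipschitz constant $O(N^2)$. Therefore
\[
\mathcal C^Ng\le\sup_\xi|T(e_\xi\gamma)|+|T(g-\gamma)|+C .
\]
By \eqref{transfer} and $|E|\les1/s$, we get $|\{\mathcal C_mf>s/2\}|\ge(h/4-C)/s$. Apply the definition of $A_{\mathcal C_m}$ to $2f/s$ and use \eqref{height}. \qed

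\subsection{The lower bound in Theorem \ref{t1}}
It suffices to treat $P(t)=|t|^m$ with $m$ even, to which Lemma \ref{lat} applies. Multiplying $K$ by a constant, we may assume that $\operatorname{Re}\Omega>0$ on an open cone. Hence there is an integer $g$ such that every cube $I$ has two dyadic subcubes $I_\pm$ of side $2^{-g}\side(I)$, in fixed relative positions, with $\operatorname{dist}(I_+,I_-)>\side(I_\pm)$ and
\begin{equation}\label{cone}
\operatorname{Re}K(x-y)\gtrsim|I|^{-1}\qquad\text{for }x\in I_+,\ y\in I_- .
\end{equation}

Let $\Lambda$ be a large integer. Let $I$ run over the dyadic subcubes of $[0,1)^n$ of side $2^{-gk}$, $0\le k<\Lambda$, and $J$ over those of side $2^{-g\Lambda}$. Put $B=C_2\Lambda^2$, with a large integer $C_2$. Choose independent uniform labels $\pi(I)\in\{1,\dots,B\}$, and set
\[
a(x)=\sum_{I:\,x\in I_+}2^{\pi(I)},\qquad b(J)=\frac12\sum_{I':\,J\subset I'_-}2^{-\pi(I')} .
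\]
Let $\iota(x,J)\in\{0,1\}$ count the cubes $I$ with $x\in I_+$ and $J\subset I_-$. The terms $I=I'$ in the product $a(x)b(J)$ add up to $\iota(x,J)/2$. Each of the at most $\Lambda^2$ other terms has expected distance at most $1/B$ from $\Z$. So
\begin{equation}\label{hash}
\E\big|1-e(a(x)b(J))-2\iota(x,J)\big|\les1/C_2 .
\end{equation}

Let $y_J\in J$ be the lower corner of $J$, shifted in the first coordinate by $\side(J)$ times the fractional part of $b(J)$. Then $\gamma=\sum|J|\delta_{y_J}$ is a probability measure on $Y_q$, where $q=2^{g\Lambda+B+1}$. For $\xi=\xi(x)=(2^{g\Lambda}a(x),0,\dots,0)$,
\[
T\gamma(x)-T(e_\xi\gamma)(x)=\sum_J|J|\big(1-e(a(x)b(J))\big)K(x-y_J).
\]
The terms with $\operatorname{dist}(x,J)\le\side(J)$ have total $L^{1,\infty}$ norm $O(1)$. Let $X(x)$ be the real part of the sum of the other terms, so that $|X|\les\Lambda$. By \eqref{cone} and \eqref{hash},
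\[
\E\int_{[0,1)^n}X\ge c\sum_I|I_+|-C\Lambda/C_2\gtrsim\Lambda .
\]
Hence, for some choice of labels, $\sup_\xi|T(e_\xi\gamma)|\gtrsim\Lambda$ on a subset of $[0,1)^n$ of measure $\gtrsim1$. By \eqref{transfer} and \eqref{height}, $A_{\mathcal H_\Gamma}(2^{C\Lambda^2})\gtrsim\Lambda$. This proves Theorem \ref{t1}. \qed

\section{The endpoint for general phases: proof of Theorem \ref{t3}}\label{s8}
\subsection{The upper bound}
We adapt the argument of \cite{FKL}. Start from \eqref{cz} and put $f_l=f\one_{|f|\le2^{\delta l}}$. Since $\|f_l^\circ\|_2^2\le2^{\delta l}\|f\|_1$, \eqref{decay} gives
\[
\Big\|\sum_{l\ge1}\sup_\phi|f_l^\circ*k_l^\phi|\Big\|_2^2\les\|f\|_1 .
\]
A point $y$ contributes to $f-f_l$ only if $2^{dl}\le|f(y)|^{d/\delta}$. For fixed $\phi$, $Q$ and $x\notin Q^*$, only $O(1)$ of the functions $k_l^\phi(x-\cdot)$ are nonzero on $Q$. Let $c_Q$ be the centre of $Q$. For $x\notin\bigcup Q^*$, cancellation and \eqref{grad} bound $\sup_\phi\sum_l|(f-f_l)^\circ*k_l^\phi(x)|$ by a constant times
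\[
\sum_Q\int_Q\frac{|f(y)|}{|x-c_Q|^n}\min\Big\{1,\frac{|f(y)|^{d/\delta}\side(Q)}{|x-c_Q|}\Big\}\,dy .
\]
The integral of this over $x\notin\bigcup Q^*$ is $O(\int|f|\log(e+|f|))$, as required.

\subsection{Sharpness in case (a)}
Let $\gamma$ be the uniform probability measure on $Y_q$. Apply Lemma \ref{lat} with $P(t)=t^m$ and $\mathcal A=1/4$. As $m$ is odd,
\[
e(u|x-y|^m)=i\operatorname{sgn}(x-y)+O(q^{-2}),\qquad y\in Y_q .
\]
By \eqref{atoms}, for $x\in[0,1]\setminus E$,
\[
\mathcal H_\Gamma f(x)+\mathcal E(x)\ge\int\frac{d\gamma(y)}{|x-y|}\gtrsim\log q .
\]
So $A_{\mathcal H_\Gamma}(q^C)\gtrsim\log q$.

\subsection{Sharpness in case (b)}
Let $U_k=\{2^{-k-3}<|t|\le2^{-k-2}\}$. The Fourier coefficients of $\one_{U_0}K$ on the unit cube do not all vanish. So there is $\xi\in\Z^n$ with
\[
\kappa:=\int_{U_0}e(-\xi\cdot t)K(t)\,dt\ne0 .
\]
Let $\vartheta\in C_c^\infty(\frac18,\frac14)$ be real and equal to $1$ on $[\frac18+\eta,\frac14-\eta]$, where $\eta$ is small in terms of $K$ and $\kappa$. Define
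\[
g_\Lambda(s)=4^{-\Lambda}\sum_{0\le k<\Lambda}2^k\vartheta(2^ks),\qquad
\Gamma(s)=s^2\Big(1+\sum_{\Lambda\ge\Lambda_0}g_\Lambda(2^{\Lambda^3}s)\Big).
\]
The summands have disjoint supports, and $|s^jg_\Lambda^{(j)}(s)|\les_j2^{-\Lambda}$. Hence $\Gamma\in\mathcal U$ when $\Lambda_0$ is large.

Fix a large $\Lambda$, put $q=4^\Lambda$, and let $\gamma$ be the uniform probability measure on $Y_q$. A dilation does not change $A_{\mathcal H_\Gamma}$. So we may assume that $\Gamma(s)=s^2(1+g_\Lambda(s))$ for $q^{-2}/2\le s\le3\sqrt n$, the only range we use.

For $x\in[\frac14,\frac34]^n\setminus E$, let $x'$ be a nearest point of $Y_q$. Lemma \ref{lat}, with $P(t)=|t|^2$ and $\mathcal A(y)=\xi\cdot(y-x')$, supplies a number $u$. Take $\phi(t)=qu\Gamma(|t|)$. Since $q\mathcal A(y)\in\Z$, for $y\in Y_q$ we have, modulo $1$,
\[
\phi(x-y)\equiv
\begin{cases}
2^k\xi\cdot(y-x')+O(1/q)&\text{if }\vartheta(2^k|x-y|)=1,\ 0\le k<\Lambda,\\
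O(1/q)&\text{if }g_\Lambda(|x-y|)=0 .
\end{cases}
\]
In the integral in \eqref{atoms}, the points with $x-y\in U_k$ therefore give a Riemann sum equal to $\kappa+O(\eta)+O(2^k/q)$. Those with $|x-y|>1/4$ give $O(1)$. Those with $|x-y|\le2^{-\Lambda-2}$ give at most $2T_*\gamma(x)+\mathcal E(x)$. Thus
\[
\mathcal H_\Gamma f(x)\ge\tfrac12|\kappa|\Lambda-C-2T_*\gamma(x)-2\mathcal E(x).
\]
It follows that $\mathcal H_\Gamma f\gtrsim\Lambda$ on a set of measure $\gtrsim1$. By \eqref{height}, $A_{\mathcal H_\Gamma}(2^{C\Lambda})\gtrsim\Lambda$ for all large $\Lambda$. This completes the proof of Theorem \ref{t3}. \qed

\begin{thebibliography}{99}
\bibitem{AW} J. Alman and R. Williams, \emph{Probabilistic rank and matrix rigidity}, Proc. 49th ACM Symposium on Theory of Computing, 2017.
\bibitem{An} N. Yu. Antonov, \emph{Convergence of Fourier series}, East J. Approx. 2 (1996).
\bibitem{BLZ} E. Ben-Sasson, S. Lovett and N. Ron-Zewi, \emph{An additive combinatorics approach relating rank to communication complexity}, J. ACM 61 (2014).
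\bibitem{Bo} S. V. Bochkarev, \emph{Everywhere divergent Fourier series with respect to the Walsh system and with respect to multiplicative systems}, Russian Math. Surveys 59 (2004).
\bibitem{CT} T. M. Cover and J. A. Thomas, \emph{Elements of Information Theory}, 2nd ed., Wiley, 2006.
\bibitem{FKL} A. Fragkos, B. Krause and M. Lacey, \emph{Endpoint estimates for Stein's purely quadratic Carleson operator}, arXiv:2609.04101.
\bibitem{Ga} M. R. Gabdullin, \emph{Further results on everywhere divergent Fourier series}, arXiv:2612.06220.
\bibitem{GRY} S. Guo, J. Roos and P.-L. Yung, \emph{Sharp variation-norm estimates for oscillatory integrals related to Carleson's theorem}, Anal. PDE 13 (2020).
\bibitem{Ha} G. H. Hardy, \emph{On the summability of Fourier's series}, Proc. London Math. Soc. (2) 12 (1913).
\bibitem{KV} V. A. Kaimanovich and A. M. Vershik, \emph{Random walks on discrete groups: boundary and entropy}, Ann. Probab. 11 (1983).
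\bibitem{KNTZ} H. Klauck, A. Nayak, A. Ta-Shma and D. Zuckerman, \emph{Interaction in quantum communication}, IEEE Trans. Inform. Theory 53 (2007).
\bibitem{Ko} S. V. Konyagin, \emph{On everywhere divergence of trigonometric Fourier series}, Sb. Math. 191 (2000).
\bibitem{KN} L. Kuipers and H. Niederreiter, \emph{Uniform Distribution of Sequences}, Wiley, 1974.
\bibitem{Lie} V. Lie, \emph{The polynomial Carleson operator}, Ann. of Math. 192 (2020).
\bibitem{OP} M. Ohya and D. Petz, \emph{Quantum Entropy and Its Use}, Springer, 1993.
\bibitem{OA} OpenAI, \emph{Almost-everywhere Fourier convergence in $L\log L$}, preprint, 2026.
\bibitem{SW} E. M. Stein and S. Wainger, \emph{Oscillatory integrals related to Carleson's theorem}, Math. Res. Lett. 8 (2001).
\bibitem{Wan} R. Wan, \emph{Sharp variational estimates of Stein--Wainger type operators}, arXiv preprint, 2024.
\bibitem{ZK} P. Zorin-Kranich, \emph{Maximal polynomial modulations of singular integrals}, Adv. Math. 386 (2021).
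\end{thebibliography}
\end{document}
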